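\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}

\title{Uniform Rational Approximation with Arbitrary Sets of Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adiceam proved a Khintchine type theorem for uniform approximation by fractions whose numerators and denominators lie in arithmetic progressions. It is shown here that the progression of denominators can be replaced by any set of positive lower density, and by no other set. The corresponding law for Hausdorff measures is also obtained. The proof rests on a covering inequality, valid for every finite set of denominators, which follows from a sharp estimate for Ramanujan sums. For prime denominators, the almost sure rate of uniform approximation is found to be $(\log Q)^{1+o(1)}/Q$, the same as for a full progression.
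\end{abstract}

\section{Introduction and statement of the main results}

By Dirichlet's theorem, for any real $\xi$ and any $Q\ge1$ the inequality $|q\xi-p|\le 1/Q$ has an integer solution with $1\le q\le Q$. This uniform statement breaks down when $p$ and $q$ are restricted. Adiceam~\cite{Ad} determined how much is lost, for almost all $\xi$, when both lie in arithmetic progressions. In the present paper the numerators stay in a progression and the denominators are taken from an arbitrary set.

Throughout, $a\ge1$ and $0\le r\le a-1$ are integers, $B\subset\N$ is an infinite set and $B(Q):=B\cap[1,Q]$. The Lebesgue measure is denoted by $\lambda$, the $t$--dimensional Hausdorff measure by $\cH^t$, and the functions of Euler and M\"obius by $\varphi$ and $\mu$. The letter $\varpi$ stands for a prime, and $e(x):=e^{2\pi ix}$.

\begin{defi}
Given $\Psi:\N\to(0,\infty)$, let $\cU_B(\Psi)$ be the set of $\xi\in\R$ such that, for every large enough integer $Q$, there are integers $p$ and $q$ with
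\begin{equation}\label{system}
|q\xi-p|\le\Psi(Q),\qquad q\in B(Q),\qquad p\equiv r \pmod a .
\end{equation}
\end{defi}

The main result of~\cite{Ad} (Corollary 2 there) concerns $B=\{q\equiv s \bmod b\}$, where $0\le s\le b-1$ and $(r,s)\ne(0,0)$. If $\Psi$ is non--increasing and $Q\Psi(Q)$ is non--decreasing, it states that $\cU_B(\Psi)$ has full measure or is null according as
\begin{equation}\label{series}
\sum_{Q=1}^\infty\frac1{Q^2\Psi(Q)}
\end{equation}
converges or diverges.

Kleinbock and Wadleigh~\cite{KW} later met the same series for systems of affine forms with a random shift. Kim and Kim~\cite{KK} treated every fixed non--integral shift, together with the Hausdorff measures of the exceptional set. Their theorem was extended to general dimension functions in~\cite{BS} and to weights in~\cite{He}. For the homogeneous problem, see~\cite{SY}. In all these works the admissible pairs $(p,q)$ form a coset of a lattice, so that solutions can be produced by continued fractions or by the geometry of numbers. No such structure is available for a general set $B$.

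\subsection{Denominators in a set of positive density}

The following theorem is the main result of the paper.

\begin{thm}\label{main}
Let $\Psi$ be non--increasing and let $t\in(0,1]$.
\begin{itemize}
\item[(i)] If $B$ has positive lower density and $\sum_Q Q^{-1-t}\Psi(Q)^{t-2}<\infty$, then $\cH^t(\R\setminus\cU_B(\Psi))=0$.
\item[(ii)] Suppose that $r\neq0$, or that some positive integer has no multiple in $B$. If $\sum_Q Q^{-1-t}\Psi(Q)^{t-2}=\infty$, then $\cH^t(I\setminus\cU_B(\Psi))=\cH^t(I)$ for every interval $I$.
\end{itemize}
In particular, if $B$ has positive lower density and satisfies the first assumption of (ii), then
$$
\lambda(\cU_B(\Psi))=\begin{cases}
\texttt{ZERO}&\text{if }\sum_Q \frac1{Q^2\Psi(Q)}=\infty,\\[1ex]
\texttt{FULL}&\text{if }\sum_Q \frac1{Q^2\Psi(Q)}<\infty.
\end{cases}
$$
Conversely, if $B$ has lower density zero, there is a non--increasing $\Psi$ such that~\eqref{series} converges and $\cU_B(\Psi)$ is null.
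\end{thm}

\begin{rem}$\quad$
\begin{itemize}
\item The case where $B$ is a progression contains the theorem of~\cite{Ad}, without the assumption on $Q\Psi(Q)$. The case $B=\N$, $r\ne0$ is contained in~\cite{KK}. The substance of Theorem~\ref{main} is part (i); part (ii) is a standard transference argument.
\item Some assumption is needed in (ii), since Dirichlet's theorem applies when $r=0$ and $B=\N$.
\item The theorem holds for every positive $\Psi$ if $\Psi^-(Q):=\min_{Q'\le Q}\Psi(Q')$ is used in the series. Indeed $\cU_B(\Psi)\supset\cU_B(\Psi^-)$. Equality holds when $\inf\Psi=0$, because a solution for $Q'$ has denominator at most $Q$ for all $Q\ge Q'$. When $\inf\Psi>0$, the series converge.
\item The solutions found in (i) satisfy $\gcd(p/\gcd(a,r),q)=1$.
\end{itemize}
\end{rem}

\subsection{Arbitrary denominators}

Part (i) is deduced from an inequality which needs no assumption on the denominators. For a finite set $\cF\subset\N$ and $\delta>0$, put
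$$\Omega(\cF):=\sum_{q\in\cF}\left(\frac{\varphi(q)}q\right)^2 .$$
Let $\cE(\cF,\delta)$ be the set of $\xi\in\R$ for which there is \emph{no} pair $(p,q)$ with
\begin{equation}\label{pairs}
|q\xi-p|\le\delta,\qquad q\in\cF,\qquad p\equiv r\pmod a,\qquad \gcd\bigl(p/\gcd(a,r),q\bigr)=1 .
\end{equation}
This set is invariant under translation by $a$.

\begin{thm}\label{cover}
There is a constant $C$ depending only on $a$ such that, for every finite non--empty $\cF\subset\N$ and every $\delta>0$,
$$\lambda\bigl(\cE(\cF,\delta)\cap[0,a)\bigr)\le\frac{C}{\delta\,\Omega(\cF)}\cdotp$$
When $a=1$, one may take $C=4$.
\end{thm}

\begin{coro}\label{sparse}
Let $\Psi$ be non--increasing and write $\Omega(Q):=\Omega(B(Q))$. If $\Omega(Q)\to\infty$ and
$$\sum_{q\in B}\frac{(\varphi(q)/q)^2}{\Omega(q)^2\,\Psi(q)}<\infty,$$
then $\cU_B(\Psi)$ has full measure. In particular, if $B=\{b_1<b_2<\cdots\}$ satisfies the condition $\sum_{n\le N}\varphi(b_n)/b_n\gg N$ of Duffin and Schaeffer~\cite{DS}, it is enough that $\sum_n 1/(n^2\Psi(b_n))<\infty$.
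\end{coro}

Theorem~\ref{cover} is an arithmetic analogue of the random Minkowski theorem of Athreya and Margulis~\cite{AM}. The closest earlier estimate is the variance bound of Koukoulopoulos, Maynard and Yang~\cite[Theorem 2]{KMY}, which also allows $\delta$ to vary with $q$. For $a=1$ it bounds the measure in Theorem~\ref{cover} by $O_\epsilon(\nu^{-1+\epsilon})$, where $\nu=\delta\sum_{q\in\cF}\varphi(q)/q$. This is better than Theorem~\ref{cover} when $\varphi(q)/q$ is very small. However, the loss of $\nu^\epsilon$ prevents it from giving the series~\eqref{series}.

A recent preprint of Hauke-Treuer and Munsch~\cite{HM} studies asymptotic and uniform approximation along arbitrary sequences of denominators, which is also the subject of Corollary~\ref{sparse}. Its results are not used here, and no detailed comparison with it is claimed.

\subsection{Prime denominators}

For the primes, both Corollary~\ref{sparse} and the bound from~\cite{KMY} give the rate $(\log Q)^{2+\epsilon}/Q$. A whole factor $\log Q$ can be saved by going beyond the second moment.

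\begin{thm}\label{primes}
Let $b\ge1$ and $s$ be coprime integers, and let $P$ be the set of primes congruent to $s$ modulo $b$. For every $\epsilon>0$, the set $\cU_P\bigl(Q\mapsto(\log Q)^{1+\epsilon}/Q\bigr)$ has full measure. For $\epsilon=0$ it is null.
\end{thm}

\begin{rem}
Three questions are left open.
\begin{itemize}
\item Can the exponent $2$ in $\Omega$ be replaced by $1$? It cannot be taken smaller than $1$, even without the coprimality condition. To see this, let $a=1$ and let $\cF$ contain all the divisors of its elements. The set of $\xi\in[0,1)$ having a solution then has measure at most $2\delta\sum_{q\in\cF}\varphi(q)/q$. It remains to take for $\cF$ the divisors of a high power of $\prod_{\varpi\le x}\varpi$, with $x$ large.
\item Theorem~\ref{primes} gives the exponent of the logarithm, but not a series criterion.
\item The constant $C$ obtained below grows with $a$, so irrational shifts of the numerators are not covered.
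\end{itemize}
\end{rem}

Theorems~\ref{main} and~\ref{cover} and Corollary~\ref{sparse} are proved in section~\ref{secgeneral}, and Theorem~\ref{primes} in section~\ref{secprimes}. Two applications are given in section~\ref{secappl}.

\section{Proofs of the results related to general sets of denominators}\label{secgeneral}

\subsection{An inequality for Ramanujan sums}

Let $c_q(h)=\sum_{g\mid\gcd(q,h)}g\,\mu(q/g)$ be the Ramanujan sum. For $y>0$, define
$$w(y):=\frac1{\pi y}-\frac{\pi y}{\sinh^2(\pi y)}\cdotp$$
The function $x/\sinh x$ decreases from $1$ on $(0,\infty)$, and $\pi/\sinh\pi<0.28$. Hence
\begin{equation}\label{wlower}
w(y)>0\quad\text{for }y>0,\qquad w(y)\ge\frac1{4y}\quad\text{for }y\ge1 .
\end{equation}

\begin{lem}\label{weight}
The function $W(y):=\sum_{d\ge1}w(yd)/d$ satisfies $W(y)+W(1/y)=1$ for all $y>0$.
\end{lem}

\begin{proof}
Let $E_2(iy)=1-24\sum_{n,d\ge1}ne^{-2\pi ndy}=1-6\sum_{d\ge1}\sinh^{-2}(\pi yd)$ be the Eisenstein series of weight $2$. Then
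$$W(y)=\frac{\pi}{6y}-\frac{\pi y}6+\frac{\pi y}6E_2(iy).$$
The claim is therefore the classical transformation law $yE_2(iy)+y^{-1}E_2(i/y)=6/\pi$ (see~\cite[\S2.3]{Za}).
\end{proof}

\begin{prop}\label{key}
Let $\beta=(\beta_q)_{q\ge1}$ be a finitely supported complex sequence and $\|\beta\|^2:=\sum|\beta_q|^2$. Let $\Phi$ be continuous on $(0,\infty)$ with $\Phi(x)=O(\min\{x,1/x\}^{1/2})$. For $h\in\N$ and $y>0$, set
$$T_y(h;\beta,\Phi):=\sum_{q}\beta_q\frac{c_q(h)}{\sqrt{qh}}\,\Phi\Bigl(\frac h{qy}\Bigr).$$
Then
$$\int_0^\infty\sum_{h\ge1}|T_y(h;\beta,\Phi)|^2\,w(y)\frac{dy}y\le\|\beta\|^2\int_0^\infty|\Phi(x)|^2\frac{dx}x\cdotp$$
\end{prop}

The proof writes the right--hand side as the sum of two non--negative terms, one of which dominates the left--hand side. It is modelled on the anticommutation relations of Bernstein's operators on symmetric functions~\cite[I.5, Example 29]{Mac}, though nothing from that theory is needed.

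\begin{proof}
All summation variables are positive integers. Consider the finite sum
$$K(y):=\sum_{n,u,v,k,k'}\frac{\mu(k)\mu(k')\,\beta_{nuk}\,\overline{\beta_{nvk'}}}{\sqrt{uvkk'}}\;\Phi\Bigl(\frac v{ky}\Bigr)\,\overline{\Phi\Bigl(\frac u{k'y}\Bigr)} .$$
It is $O(\min\{y,1/y\})$, and so is integrable against $dy/y$. The bound on $\Phi$ also makes every series below absolutely convergent.

\paragraph{Step 1.} The integral of $\Phi(v/(ky))\overline{\Phi(u/(k'y))}$ against $dy/y$ depends only on the ratio $vk'/(uk)$. Group the terms according to the values of $n$, $uk$ and $vk'$. Since $\sum_{k\mid i}\mu(k)=0$ for $i>1$, only the terms with $uk=vk'=1$ survive. Thus
\begin{equation}\label{step1}
\int_0^\infty K(y)\frac{dy}y=\|\beta\|^2\int_0^\infty|\Phi(x)|^2\frac{dx}x\cdotp
\end{equation}

\paragraph{Step 2.} Fix $y$ and put
$$f(g,l):=\sum_k\frac{\mu(k)\beta_{gk}}{\sqrt{kl}}\,\Phi\Bigl(\frac l{ky}\Bigr).$$
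The formula for $c_q(h)$ gives
\begin{equation}\label{Tf}
T_y(h;\beta,\Phi)=\sum_{gl=h}f(g,l),
\end{equation}
and expanding the product gives
$$K_1(y):=\sum_d\frac{K(y/d)}d=\sum_{n,u,v,d}f(nu,vd)\,\overline{f(nv,ud)}.$$
Write $u=ju_1$ and $v=jv_1$ with $j=\gcd(u,v)$. Every solution of $gl=g'l'$ has a unique representation $(g,l,g',l')=(nu_1,v_1d,nv_1,u_1d)$ with $\gcd(u_1,v_1)=1$. Consequently,
\begin{equation}\label{step2}
K_1(y)=\sum_j\sum_h\Bigl|\sum_{gl=h}f(jg,jl)\Bigr|^2\ge\sum_h|T_y(h;\beta,\Phi)|^2 .
\end{equation}

\paragraph{Step 3.} Fix $y$ again and put
$$f^*(g,l):=\sum_u\frac{\beta_{gu}}{\sqrt{ul}}\,\overline{\Phi\Bigl(\frac u{ly}\Bigr)}.$$
Expanding the product gives
$$K_2(y):=\sum_d\frac{K(yd)}d=\sum_{n,k,k',d}\mu(k)\mu(k')\,f^*(nk,k'd)\,\overline{f^*(nk',kd)}.$$
On grouping the terms according to $h=nkk'd$, this becomes
$$K_2(y)=\sum_h\sum_{g,g'\mid h}L_h(g,g')\,f^*(g,h/g)\,\overline{f^*(g',h/g')},\qquad
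L_h(g,g'):=\sum_{\substack{nk=g,\ nk'=g'\\ nkk'\mid h}}\mu(k)\mu(k').$$
By multiplicativity, the matrix $L_h$ is the tensor product of the matrices $L_{\varpi^m}$ over the prime powers $\varpi^m$ exactly dividing $h$. For $0\le i,i'\le m$, the entry $L_{\varpi^m}(\varpi^i,\varpi^{i'})$ equals
\begin{itemize}
\item $1$ if $i=i'\in\{0,m\}$, from $k=k'=1$;
\item $2$ if $0<i=i'<m$, from $k=k'\in\{1,\varpi\}$;
\item $-1$ if $|i-i'|=1$, from $\{k,k'\}=\{1,\varpi\}$;
\item $0$ otherwise.
\end{itemize}
This is the matrix of the form $\sum_{i<m}|x_{i+1}-x_i|^2$. Hence $L_h$ is positive semi--definite, and
\begin{equation}\label{step3}
K_2(y)\ge0 .
\end{equation}

\paragraph{Step 4.} By a change of variable in each term and by Lemma~\ref{weight},
$$\int_0^\infty\bigl(K_1(y)w(y)+K_2(y)w(1/y)\bigr)\frac{dy}y=\int_0^\infty K(y)\bigl(W(y)+W(1/y)\bigr)\frac{dy}y=\int_0^\infty K(y)\frac{dy}y\cdotp$$
The interchange of sums and integrals is legitimate since $K$ is integrable, $w>0$ and $W\le1$. The proposition follows from~\eqref{step1}, \eqref{step2} and~\eqref{step3}.
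\end{proof}

\subsection{The covering inequality}

Write $r/a=A/D$ in lowest terms, so that $A=0$ and $D=1$ when $r=0$. For $\Delta>0$ and a finitely supported real sequence $\beta$, define the $1$--periodic function
$$F_\Delta(\eta):=\sum_q\beta_q\;\#\bigl\{m\in\Z:\ \gcd(Dm+A,q)=1,\ |q\eta-m-A/D|\le\Delta\bigr\}.$$
With $\xi=a\eta$, $p=am+r$ and $\delta=a\Delta$, it is a weighted count of the pairs in~\eqref{pairs}. Its mean is
\begin{equation}\label{mean}
\int_0^1F_\Delta=2\Delta\sum_q\beta_q\prod_{\varpi\mid q,\ \varpi\nmid D}\Bigl(1-\frac1\varpi\Bigr).
\end{equation}
Let $\Var(F_\Delta)$ denote its variance on $[0,1]$.

\begin{lem}\label{variance}
With $C_D:=\sqrt{\varphi(D)}\prod_{\varpi\mid D}(1-\varpi^{-1/2})^{-1}$, one has
$$\int_0^\infty\Var(F_{\Delta/y})\,w(y)\,dy\le2C_D^2\,\Delta\,\|\beta\|^2 .$$
\end{lem}

\begin{proof}
For $h\ge1$, the $h$--th Fourier coefficient of $F_\Delta$ is
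$$\widehat F_\Delta(h)=\sum_q\beta_q\frac{\sin(2\pi h\Delta/q)}{\pi h}\sum_{\substack{m\bmod q\\ \gcd(Dm+A,q)=1}}e\Bigl(-\frac{h(Dm+A)}{Dq}\Bigr).$$
Detect the coprimality by summing $\mu(k)$ over the common divisors $k$ of $q$ and $Dm+A$. Such a $k$ is coprime to $D$; let $\bar k$ be its inverse modulo $D$. If $q=gk$, then $(Dm+A)/k$ runs over the $g$ classes modulo $Dg$ which are congruent to $A\bar k$ modulo $D$. The corresponding exponential sum is $g\,e(-lA\bar k/D)$ if $h=gl$, and it vanishes if $g\nmid h$.

Put $\Phi(x):=\sin(2\pi\Delta x)/(\pi\sqrt x)$, for which $\int_0^\infty|\Phi(x)|^2dx/x=\Delta$. The above computation gives
\begin{equation}\label{fourier}
\sqrt y\,\widehat F_{\Delta/y}(h)=\sum_{gl=h}\ \sum_{\gcd(k,D)=1}\frac{\mu(k)\beta_{gk}}{\sqrt{kl}}\,e\Bigl(-\frac{lA\bar k}D\Bigr)\,\Phi\Bigl(\frac l{ky}\Bigr).
\end{equation}

Write $g=g_0g_1$, $l=l_0l_1$ and $h=h_0h_1$, where $g_0,l_0,h_0$ are composed of primes dividing $D$ and $g_1,l_1,h_1$ are coprime to $D$. On $(\Z/D\Z)^\times$, expand in Dirichlet characters:
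$$e(-l_0Ax/D)=\sum_{\chi\bmod D}\tau(l_0,\chi)\chi(x).$$
By Parseval's identity $\sum_\chi|\tau(l_0,\chi)|^2=1$, so that $\sum_\chi|\tau(l_0,\chi)|\le\sqrt{\varphi(D)}$.

Define $\beta^{g_0,\chi}_n:=\beta_{g_0n}\overline{\chi(n)}$ and $\Phi_{l_0}(x):=\Phi(l_0x)$. Since $\chi(l_1\bar k)=\chi(h_1)\overline{\chi(g_1k)}$, equations~\eqref{Tf} and~\eqref{fourier} yield
$$\sqrt y\,\widehat F_{\Delta/y}(h)=\sum_{l_0\mid h_0}\sum_\chi\frac{\tau(l_0,\chi)}{\sqrt{l_0}}\;\chi(h_1)\,T_y\bigl(h_1;\beta^{h_0/l_0,\chi},\Phi_{l_0}\bigr).$$
Regard both sides as functions of $(h,y)$, square integrable for the product of the counting measure and $w(y)dy/y$. Fix $l_0$ and $\chi$. By Proposition~\ref{key}, the function $\chi(h_1)T_y(h_1;\beta^{h_0/l_0,\chi},\Phi_{l_0})$, extended by zero when $l_0\nmid h_0$, has squared norm at most
$$\Delta\sum_{g_0}\|\beta^{g_0,\chi}\|^2=\Delta\|\beta\|^2.$$
By the triangle inequality, the left--hand side thus has norm at most $C_D\sqrt\Delta\,\|\beta\|$. The lemma follows because $\Var(F_{\Delta/y})=2\sum_{h\ge1}|\widehat F_{\Delta/y}(h)|^2$.
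\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Take $\Delta=\delta/a$, and take $\beta_q=\varphi(q)/q$ for $q\in\cF$ and $\beta_q=0$ otherwise. Then $\|\beta\|^2=\Omega:=\Omega(\cF)$. Let $\theta$ be the measure of the set of $\eta\in[0,1)$ such that $a\eta\in\cE(\cF,\delta)$.

For $y\ge1$, the function $F_{\Delta/y}$ vanishes on this set, while its mean is at least $2\Delta\Omega/y$ by~\eqref{mean}. Hence $\Var(F_{\Delta/y})\ge4\theta\Delta^2\Omega^2/y^2$. By~\eqref{wlower} and Lemma~\ref{variance},
$$\frac{\theta\Delta^2\Omega^2}2=4\theta\Delta^2\Omega^2\int_1^\infty\frac{dy}{4y^3}\le2C_D^2\Delta\Omega .$$
The required measure is $a\theta$, which is therefore at most $4a^2C_D^2/(\delta\Omega)$.
\end{proof}

\subsection{Completion of the proofs of Corollary~\ref{sparse} and Theorem~\ref{main}}

\begin{proof}[Proof of Corollary~\ref{sparse}]
For $j\ge1$, let $Q_j$ be the least integer with $\Omega(Q_j)\ge2^j$, so that $\Omega(Q_j)<2^j+1$. If~\eqref{system} has no solution for some $Q\in[Q_j,Q_{j+1}]$, then $\xi\in\cE(B(Q_j),\Psi(Q_{j+1}))$. By Theorem~\ref{cover}, the measure of this set in $[0,a)$ is
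$$\ll\frac1{2^j\Psi(Q_{j+1})}\ll\sum_{\substack{q\in B\\ Q_{j+1}<q\le Q_{j+2}}}\frac{(\varphi(q)/q)^2}{\Omega(q)^2\Psi(q)}\cdotp$$
The Borel--Cantelli lemma gives the first claim. Under the condition of Duffin and Schaeffer, the Cauchy--Schwarz inequality gives $\Omega(b_n)\gg n$, whence the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
It is well known that $\sum_{q\le Q}(q/\varphi(q))^2\ll Q$. By the Cauchy--Schwarz inequality, $\Omega(Q)\gg(\#B(Q))^2/Q\gg Q$ for large $Q$.

Put $\delta_j:=\min\{\Psi(2^{j+1}),1\}$. Any $\xi\notin\cU_B(\Psi)$ lies in $\cE_j:=\cE(B(2^j),\delta_j)$ for infinitely many $j$. Divide $[0,a]$ into equal intervals of length between $\delta_j2^{-j-2}$ and $\delta_j2^{-j-1}$. Those which meet $\cE_j$ are contained in $\cE(B(2^j),\delta_j/2)$. By Theorem~\ref{cover}, their total length is $O(2^{-j}\delta_j^{-1})$ for large $j$, so their number is $O(\delta_j^{-2})$. Since $\Psi$ is non--increasing,
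$$\sum_j\delta_j^{-2}\bigl(\delta_j2^{-j}\bigr)^t\ll1+\sum_QQ^{-1-t}\Psi(Q)^{t-2}<\infty .$$
Thus $\cH^t([0,a]\cap\limsup\cE_j)=0$, and (i) follows by periodicity.
\end{proof}

The divergent part uses the following result. It combines the theorem of Koukoulopoulos and Maynard~\cite{KM} with the Mass Transference Principle of Beresnevich and Velani~\cite{BV}.

\begin{thm}[\cite{BV,KM}]\label{DS}
Let $t\in(0,1]$, and let $\rho:\N\to[0,\infty)$ tend to zero and satisfy $\sum_n\varphi(n)\rho(n)^t=\infty$. Let $\mathcal W$ be the set of $\eta\in\R$ such that $|\eta-m/n|<\rho(n)$ for infinitely many reduced fractions $m/n$. Then $\cH^t(\mathcal W\cap I)=\cH^t(I)$ for every interval $I$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
If $r\ne0$, let $G$ be the set of positive integers congruent to $1$ modulo $a$. If $r=0$, let $G=b\N$, where $b$ has no multiple in $B$.

The divergence of the series forces $\Psi(Q)\to0$. Let $Q_n$ be the least $Q$ such that $\Psi(Q)\le1/(2n)$. This sequence is non--decreasing and tends to infinity. Set $\rho(n):=1/(2anQ_n)$. Then
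$$\sum_nn\rho(n)^t\gg\sum_nn^{1-t}\sum_{Q\ge Q_n}Q^{-1-t}=\sum_QQ^{-1-t}\sum_{n\le1/(2\Psi(Q))}n^{1-t}=\infty .$$
The function $\rho$ decreases, and $\sum_{n\in G,\,n\le x}\varphi(n)\gg x^2$ for large $x$. Partial summation therefore gives $\sum_{n\in G}\varphi(n)\rho(n)^t=\infty$. In view of Theorem~\ref{DS}, applied to the restriction of $\rho$ to $G$, it is enough to prove the following: if $m/n$ is reduced, $n\in G$ and $|\eta-m/n|<\rho(n)$, then~\eqref{system} has no solution for $\xi=a\eta$ and $Q=Q_n$.

A solution $(p,q)$ would satisfy
$$|np-aqm|\le n|p-q\xi|+aq|n\eta-m|<\tfrac12+\tfrac12,$$
and so $np=aqm$. If $r\neq0$, then $n$ is coprime to $a$, whence $a\mid p$, which is false. If $r=0$, then $n(p/a)=qm$, whence $n\mid q$ and $b\mid q$, which is again false.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{main}]
Suppose that $B$ has lower density zero. Choose integers $Q_k$ with $Q_{k+1}\ge4Q_k$ and $\#B(Q_k)\le Q_k/k^3$. Put $\Psi(Q):=k^2/Q_k$ for $Q_k\le Q<Q_{k+1}$, and $\Psi(Q):=\Psi(Q_1)$ for $Q<Q_1$. This function is non--increasing. The $k$--th block contributes at most $2/k^2$ to~\eqref{series}, which thus converges. The set of $\xi\in[0,a)$ for which~\eqref{system} is soluble at $Q=Q_k$ has measure at most $2\Psi(Q_k)\#B(Q_k)\le2/k$. Hence $\cU_B(\Psi)$ is null.
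\end{proof}

\section{Proof of the result related to prime denominators}\label{secprimes}

No prime is a multiple of $4$, so the case $\epsilon=0$ of Theorem~\ref{primes} follows from Theorem~\ref{main}(ii). For $\epsilon>0$, the primes are compared with the integers free of small prime factors, to which Lemma~\ref{variance} applies. The difference is controlled by a high moment. As in Gallagher's work on short intervals~\cite{Ga}, this moment counts prime values of systems of linear forms. Here the forms have two variables, so the theory initiated by Green and Tao~\cite{GT} can be used.

\subsection{Some auxiliary results}

Let $Q$ be a large integer, $L:=\log Q$ and $z_1:=\exp(L^{1/10})$. Fix a prime $N\in(2Q,4Q]$. A real function $g$ on the integers of $[1,Q]$ is extended by zero, and is also viewed as a function on $\Z/N\Z$. For $d\ge2$, its Gowers norm on $\Z/N\Z$ is given by
\begin{equation}\label{gowers}
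\|g\|_{U^d}^{2^d}=N^{-d-1}\sum_{n\in\Z,\ h\in\Z^d}\ \prod_{\omega\in\{0,1\}^d}g(n+\omega\cdot h).
\end{equation}
Let $\Lambda$ be the von Mangoldt function and $\Lambda'$ its restriction to the primes. Let $\Lambda_z(n)$ equal $\prod_{\varpi<z}(1-1/\varpi)^{-1}$ if $n$ has no prime factor less than $z$, and $0$ otherwise. All three functions are restricted to $[1,Q]$. The following known facts will be used.

\begin{itemize}
\item[(A)] \emph{The fundamental lemma of the sieve}~\cite[Theorem 6.9]{FI}. Suppose that $\nu_\varpi\le\kappa$ residue classes modulo each prime $\varpi<z_1$ are removed from a set $I$ of at most $Q$ consecutive integers. Then the number of remaining integers is
$$\#I\prod_{\varpi<z_1}(1-\nu_\varpi/\varpi)+O_\kappa\bigl(Q\exp(-L^{4/5})\bigr).$$

\item[(B)] \emph{The generalised von Neumann inequality}~\cite[Theorem 2.3]{GW}. Let $\ell_1,\dots,\ell_j$ be non--zero, pairwise non--proportional linear forms on $(\Z/N\Z)^2$, with $1\le j\le d$. If $\E$ denotes the average over $(\Z/N\Z)^2$, then for all real functions $g_i$ on $\Z/N\Z$,
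$$\Bigl|\E\prod_{i=1}^jg_i(\ell_i)\Bigr|\le\|g_1\|_{U^d}\prod_{i=2}^j\|g_i\|_\infty .$$

\item[(C)] \emph{The uniformity of the primes.} For all $d\ge2$ and $R>0$, one has $\|\Lambda-\Lambda_{z_1}\|_{U^d}\ll_{d,R}L^{-R}$, with an ineffective constant.
\end{itemize}

Statement (C) is due to Leng~\cite[Theorem 6]{Le} and relies on~\cite{LSS}; see also~\cite[Proposition 4.6]{MTW}. It is stated there with a correction term for a possible Siegel zero. By~\cite[Theorem 2.5]{TT}, the norm of that term is at most a constant times a negative power of the exceptional modulus. By Siegel's theorem, this modulus exceeds every fixed power of $L$ for large $Q$.

The next lemma lowers the level $z_1$ to a power of $L$. Compare~\cite[Proposition 1.2]{TT}.

\begin{lem}\label{model}
Let $d\ge2$, $R\ge1$ and $z:=L^{2+2^dR}$. Then $\|\Lambda'-\Lambda_z\|_{U^d}\ll_{d,R}L^{-R}$.
\end{lem}

\begin{proof}
Counting the proper prime powers gives $\|\Lambda-\Lambda'\|_{U^d}^{2^d}\ll L^{2^d}Q^{-1/2}$. By (C), it thus suffices to prove that $\|\Lambda_{z_1}-\Lambda_z\|_{U^d}^{2^d}\ll L^2/z$.

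Use~\eqref{gowers}, in which only $h\in[-Q,Q]^d$ contributes. There are $O(Q^{d-1})$ such vectors for which two of the numbers $\omega\cdot h$ coincide, and their contribution is $O(L^{2^d}/Q)$. For any other $h$, let $I_h$ be the interval of those $n$ for which all the $n+\omega\cdot h$ lie in $[1,Q]$. Expand the product as an alternating sum over the subsets $J$ of $\{0,1\}^d$. By (A),
$$\sum_{n\in I_h}\ \prod_{\omega\in J}\Lambda_{z_1}(n+\omega\cdot h)\prod_{\omega\notin J}\Lambda_z(n+\omega\cdot h)=\#I_h\,\sigma(h)\,\sigma_J(h)+O\bigl(Qe^{-\sqrt L}\bigr).$$
Here $\sigma(h)\ll(\log z)^{2^d}\ll L$ is the product of the local factors at the primes less than $z$, and it does not depend on $J$. The other factor is
$$\sigma_J(h)=\prod_{z\le\varpi<z_1}\Bigl(1-\frac{\nu_\varpi}\varpi\Bigr)\Bigl(1-\frac1\varpi\Bigr)^{-\#J},$$
where $\nu_\varpi$ is the number of classes modulo $\varpi$ occupied by the $\omega\cdot h$ with $\omega\in J$.

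Each factor of $\sigma_J(h)$ is $1+O(1/\varpi)$. It is $1+O(1/\varpi^2)$ unless $\varpi$ divides one of the non--zero differences $(\omega-\omega')\cdot h$, and this happens for $O(L)$ primes. Hence $\sigma_J(h)=1+O(L/z)$. The main terms cancel in the alternating sum over $J$, which is therefore $O(QL^2/z)$. Summing over $h$ completes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{primes}}

One may assume that $0<\epsilon<1$. Set
$$V:=L^{1+\epsilon},\qquad\delta:=V/Q,\qquad k:=\lceil37/\epsilon\rceil .$$
Let $z$ be given by Lemma~\ref{model} with $d=2k$ and $R=6k$, and put $f:=\Lambda'-\Lambda_z$. For large $Q$,
\begin{equation}\label{fbounds}
\|f\|_\infty\le L,\qquad\|f\|_{U^{2k}}\ll L^{-6k},\qquad|f|\le f+M,
\end{equation}
where $M:=2\|\Lambda_z\|_\infty\ll\log L$. Implied constants may depend on $a$, $b$ and $\epsilon$.

Let $\mathcal T(\xi)$ be the set of coprime pairs $(p,q)$ such that
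\begin{equation}\label{Txi}
p\equiv r\pmod a,\qquad q\equiv s\pmod b,\qquad Q/2<q\le Q,\qquad|q\xi-p|\le\delta .
\end{equation}
The corresponding fractions lie within $2V/Q^2$ of $\xi$ and are at least $Q^{-2}$ apart. Thus $\#\mathcal T(\xi)\le4V+1$. Define
$$X(\xi):=\sum_{(p,q)\in\mathcal T(\xi)}f(q),\qquad Y(\xi):=\sum_{(p,q)\in\mathcal T(\xi)}\Lambda_z(q).$$
If $X(\xi)+Y(\xi)>0$, then~\eqref{Txi} has a solution with $q$ prime.

\paragraph{Step 1.} The first step gives a lower bound for $Y$. Let $\beta_q=\Lambda_z(q)$ if $Q/2<q\le Q$ and $q\equiv s \pmod b$, and let $\beta_q=0$ otherwise. By (A), $\sum\beta_q\asymp Q$, and so $\|\beta\|^2\ll Q\log L$. Every $q$ in the support of $\beta$ is coprime to $a$ and has $\varphi(q)/q\ge1/2$, since $z\ge L^2$.

Put $\Delta=\delta/a$. By~\eqref{wlower} and Lemma~\ref{variance}, there is $y\in[1,2]$ with $\Var(F_{\Delta/y})\ll V\log L$. By~\eqref{mean}, the mean of $F_{\Delta/y}$ is at least $2cV$ for some $c=c(a,b)>0$. Moreover $Y(\xi)\ge F_{\Delta/y}(\xi/a)$. Chebyshev's inequality gives
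\begin{equation}\label{Ybound}
\lambda\{\xi\in[0,a):\ Y(\xi)<cV\}\ll\frac{\log L}V\cdotp
\end{equation}

\paragraph{Step 2.} The second step expresses $X$ through linear forms with small coefficients. Let $p_1/q_1\le\xi<p_2/q_2$ be the neighbours of $\xi$ in the Farey sequence of order $Q$. Then $p_2q_1-p_1q_2=1$ and $q_1+q_2>Q$. The interval between them has length $1/(q_1q_2)$, and it is determined modulo $1$ by $(q_1,q_2)$.

Discard the intervals with $\min\{q_1,q_2\}\le Q/V$. Their total length in $[0,a)$ is at most
\begin{equation}\label{discard}
a\sum_{n\le Q/V}2n\cdot\frac2{nQ}\le\frac{4a}V\cdotp
\end{equation}
Each remaining interval has length at most $2V/Q^2$.

Let $\xi$ lie in a remaining interval, and write each $(p,q)\in\mathcal T(\xi)$ as $u(p_1,q_1)+v(p_2,q_2)$. The integers $u$ and $v$ are coprime, and
$$|u|=|p_2q-q_2p|\le q|p_2-q_2\xi|+q_2|q\xi-p|\le Q/q_1+V\le2V .$$
Likewise $|v|\le2V$. Let $S(\xi)$ be the set of these vectors $(u,v)$. For any $S\subset\Z^2$ that occurs in this way, define on $(\Z/N\Z)^2$ the function
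$$X_S(x_1,x_2):=\sum_{(u,v)\in S}f(ux_1+vx_2).$$
Then $X(\xi)=X_{S(\xi)}(q_1,q_2)$.

The set $S(\xi)$ consists of the primitive vectors of $[-2V,2V]^2$ which satisfy two congruences and four linear inequalities, namely those in~\eqref{Txi}. There are $O(1)$ possibilities for the congruences. Half--planes cut out $O(n^2)$ different subsets of a given set of $n$ points, and here $n\ll V^2$. Hence only $O(V^{16})$ sets $S$ occur as $\xi$ varies.

Each such $S$ has $O(V)$ elements. These are primitive, and no two of them are opposite because $q>0$. Their pairwise determinants are thus non--zero and at most $8V^2<N$ in absolute value. The corresponding forms are therefore pairwise non--proportional modulo $N$.

\paragraph{Step 3.} The third step shows that, for each such $S$,
\begin{equation}\label{moment}
\E\,X_S^{2k}\ll V^kL^{k+1}.
\end{equation}
Expand the power. Each term has the form $\E\prod_{i=1}^jf(\ell_i)^{m_i}$, with distinct forms $\ell_i$ and with $\sum m_i=2k$.

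If some $m_i$ equals $1$, then (B) and~\eqref{fbounds} show that the term is $O(L^{-4k})$. There are $O(V^{2k})=O(L^{4k})$ terms in all, so these contribute $O(1)$.

Otherwise $j\le k$. By~\eqref{fbounds}, the term is at most
$$L^{2k-j}\,\E\prod_{i=1}^j\bigl(f(\ell_i)+M\bigr)=L^{2k-j}\bigl(M^j+O(1)\bigr)\ll L^{2k-j+1},$$
where (B) has been applied to each product containing a factor $f$. There are $O(V^j)$ terms with a given $j$. As $V\ge L$, this proves~\eqref{moment}.

\paragraph{Step 4.} By~\eqref{moment} and Markov's inequality, for a given $S$ there are $O(Q^2L^{1-k\epsilon})$ pairs $(q_1,q_2)\in[1,Q]^2$ with $|X_S(q_1,q_2)|\ge cV$. Sum over the sets $S$. The points of the remaining Farey intervals of $[0,a)$ at which $|X(\xi)|\ge cV$ form a set of measure
$$\ll V^{16}\cdot Q^2L^{1-k\epsilon}\cdot\frac V{Q^2}\le L^{35-k\epsilon}\le L^{-2}.$$
Together with~\eqref{Ybound} and~\eqref{discard}, this shows that $X+Y>0$ on $[0,a)$ outside a set of measure $O(L^{-1-\epsilon}\log L)$.

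This bound is summable along the powers $Q=2^j$. By the Borel--Cantelli lemma, for almost all $\xi$ the system~\eqref{Txi} has a solution with $q$ prime whenever $Q$ is a large enough power of $2$. Taking the largest power of $2$ not exceeding a given integer shows that $\cU_P\bigl(Q\mapsto2(\log Q)^{1+\epsilon}/Q\bigr)$ has full measure. Since $\epsilon$ is arbitrary, Theorem~\ref{primes} follows.\qed

\section{Some applications}\label{secappl}

The first application measures how close $\sin(qx)$ comes to $1$ as $q$ runs through a prescribed set.

\begin{prop}
Let $B$ be the set of primes or a set of positive lower density. Then, for almost all $x\in\R$,
$$\limsup_{Q\to\infty}\frac{\log\bigl(Q^2(1-\max_{q\in B(Q)}\sin qx)\bigr)}{\log\log Q}=2 .$$
\end{prop}

\begin{proof}
With $\xi=2x/\pi$, the quantity $1-\sin qx$ is comparable to the square of the distance from $q\xi$ to $4\Z+1$. Apply Theorem~\ref{main} or Theorem~\ref{primes} with $a=4$ and $r=1$, first to $\Psi(Q)=(\log Q)^{1+\epsilon}/Q$ and then to $\Psi(Q)=(\log Q)/Q$.
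\end{proof}

The second application concerns the version of P\'olya's orchard problem considered in~\cite{Ad}. Let $r\ne0$. Place a disc of radius $\Psi(Q)$, with $\Psi$ non--increasing, at each point $(q,p)$ such that $q\in B(Q)$ and $p\equiv r\pmod a$. The line through the origin with slope $\xi$ meets the disc at $(q,p)$ exactly when $|q\xi-p|\le\Psi(Q)\sqrt{1+\xi^2}$.

Multiplying $\Psi$ by a constant does not affect the convergence of~\eqref{series}. So, if $B$ has positive lower density, Theorem~\ref{main} shows that almost every line of sight is blocked for all large $Q$ if, and only if,~\eqref{series} converges. The answer is therefore unchanged when rows of trees are removed in any pattern, provided that the remaining rows have positive lower density. By Theorem~\ref{primes}, trees of radius $(\log Q)^{1+\epsilon}/Q$ still block almost every line of sight when only the prime rows remain.

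\end{document}
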